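\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Testing surface area exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Building on work of Kothari et al., Neeman showed that a dimension-free number
of queries can distinguish sets of surface area at most $S$ from sets that are
$\eps$-far from having surface area at most $(1+\eta)S$. His bound diverges as
$\eta\to0$.

We remove the factor $1+\eta$. For every $S$ and in every dimension, having
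surface area at most $S$ is testable with $\tilde O(\eps^{-5})$ non-adaptive
queries in Gaussian space, and with $\tilde O(\eps^{-9})$ on the torus
$\R^n/\Z^n$. The proof uses an optimal form of Neeman's noise sensitivity
inequality and a dimension-free rigidity theorem for approximate local
minimizers of surface area. We also show that the factor cannot be removed on
all spaces of non-negative curvature. There, for small constant $\eps$, the
worst-case query complexity is $\tilde\Theta(\eta^{-2})$.
\end{abstract}

\section{Introduction}

Suppose that we can ask which points belong to an unknown set $A$, and that we
want to know whether the surface area of $A$ is at most $S$. Finitely many
queries cannot decide this, since most of the boundary may lie in a region of
tiny volume. Property testing therefore asks us to reject only those sets that
are far from every set of surface area at most $S$. We solve this problem, with
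no slack in the area bound, in the two spaces where it has mainly been studied:
the torus $\T^n=(\R/\Z)^n$ with Lebesgue measure, and $\R^n$ with the standard
Gaussian measure.

\paragraph{Testing surface area}
Let $\mu$ be the underlying probability measure and let $\mu^+$ be its surface
area. By this we mean the weighted perimeter in the sense of De
Giorgi~\cite{Maggi}; for a set with $\mathcal C^1$ boundary, it is the integral
of the density of $\mu$ over the boundary. Put $d(A,B)=\mu(A\triangle B)$ and
\[
 \mu^+_\eps(A)=\inf\{\mu^+(B): d(A,B)\le\eps\}.
\]
The infimum is attained, by compactness and lower semicontinuity. An
\emph{$(S,\eps,\eta)$-tester} must accept if $\mu^+(A)\le S$ and reject if
$\mu^+_\eps(A)>(1+\eta)S$, each with probability at least $2/3$. We call it
\emph{exact} if $\eta=0$. An exact tester is a property tester in the usual
sense.

Kearns and Ron~\cite{KR} treated $n=1$ with $\eta$ of order $1/\eps$. Still for
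$n=1$, Balcan et al.~\cite{BBBY} gave an exact tester with $O(\eps^{-4})$
queries, which Kothari et al.~\cite{KNOW} improved to $O(\eps^{-3.5})$. Kothari
et al.\ also gave the first tester in arbitrary dimension, for any
$1+\eta>4/\pi$. Neeman~\cite{Neeman} reached every $\eta>0$, using
$O(\eta^{-3}\eps^{-1})$ queries for fixed $S$; see~\cite{CDHNSY} for a recent
application. Our main result covers $\eta=0$.

\begin{theorem}\label{thm:exact}
For all $n\ge1$, $S>0$ and $0<\eps<1/2$ there is a non-adaptive exact tester
that makes $\tilde O(\eps^{-5})$ queries in Gaussian space, and one that makes
$\tilde O(\eps^{-9})$ queries on $\T^n$. If $n\ge\log(1/\eps)$, the bounds
improve to $\tilde O(\eps^{-4})$ and $\tilde O(\eps^{-8})$.
\end{theorem}

Here $\tilde O$ hides only universal constants and powers of $\log(1/\eps)$, so
nothing depends on $n$ or $S$. We do not know the optimal exponents. The
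theorem concerns queries only: on the torus, we do not claim that the final
decision can be computed efficiently.

\paragraph{Surface area and noise sensitivity}
Let $P_t$ be a diffusion semigroup with stationary measure $\mu$, and let
$\NS_t(A)=\int|P_t1_A-1_A|\,d\mu$ be the noise sensitivity of $A$. The heat
semigroup on $\T^n$ has curvature $R=0$ and the Ornstein--Uhlenbeck semigroup
has curvature $R=1$ (see Section~\ref{sec:semigroup}). Put
$c_R(t)=((e^{2Rt}-1)/R)^{-1/2}$ and $c_0(t)=(2t)^{-1/2}$. The inequality of
Crofton and Ledoux~\cite{Ledoux} reads
\begin{equation}\label{eq:ledoux}
 \NS_t(A)\le\sqrt{2/\pi}\;\mu^+(A)\int_0^tc_R(s)\,ds .
\end{equation}
The main theorem of~\cite{Neeman} is a converse to~\eqref{eq:ledoux}. It loses a
factor $1+o(\eta)$ and modifies $A$ on a set of measure $\NS_t(A)/\eta$. We
replace $1/\eta$ by $O(\sqrt{\log(1/\eta)})$, which is optimal by
Remark~\ref{rem:sharp}.

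\begin{theorem}\label{thm:ns}
Suppose that $P_t$ has curvature $R$. For every measurable $A$, every $t>0$ and
every $0<\eta<1$, there is a set $B$ with
\[
 d(A,B)\le6\sqrt{\log(2/\eta)}\,\NS_t(A)
 \qquad\text{and}\qquad
 \mu^+(B)\le(1+\eta)\sqrt{\pi/2}\;c_R(t)\NS_t(A).
\]
\end{theorem}

\paragraph{Surface area and local minimizers}
To reach $\eta=0$, one would like to shed the last bit of surface area by one
more small modification. Balcan et al.\ did this on the line by deleting short
intervals. In general it is impossible: a slab in the torus can be a local
minimizer of surface area. We show that the only obstructions are sets that
nearly depend on a single direction.

Throughout, $C$ and $c$ denote positive universal constants. Given $\eps$, put
\[
 L=\log(1/\eps),\qquad b=\min\{n,\lceil L\rceil\},\qquad
 q=\lceil\eps^{-1/b}\rceil,\qquad\kappa=bq .
\]
Then $2\le\kappa\le CL\eps^{-1/n}$. In particular, $\kappa=O(L)$ when $n\ge L$.

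\begin{theorem}\label{thm:rigid}
Let $0<\eps<c$. Put $\delta_*=c\eps^2/(\kappa L)$ in Gaussian space and
$\delta_*=\eps^4/(\kappa^3L)$ on $\T^n$. Suppose that $B$ has finite surface
area and that $\mu^+_{2\eps}(B)\ge\mu^+(B)-\delta_*$.
\begin{enumerate}
\item[(a)] In Gaussian space, $B$ or its complement has measure at most $2\eps$.
\item[(b)] On $\T^n$, there is a unit vector $v$ such that
$\E\,d(B,B+Z^\perp)\le C\eps$, where $Z^\perp$ is a standard Gaussian vector in
$v^\perp$.
\end{enumerate}
\end{theorem}

This is a quantitative, dimension-free relative of Simons'
observation~\cite{Simons} that closed two-sided stable minimal hypersurfaces are
totally geodesic under non-negative Ricci curvature, and do not exist under
positive Ricci curvature. The power $\eps^2$ in~(a) is optimal, as one sees by
applying the Gaussian isoperimetric inequality near a half-space through the
origin.

The exceptional sets in~(b) have few significant Fourier coefficients, so we can
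learn them up to a symmetry of the torus. This leads to Algorithm~\ref{alg}.

\begin{algorithm}[ht]
\KwIn{query access to $A$; parameters $S,\eps>0$}
\KwOut{with probability at least $2/3$, ``yes'' if $\mu^+(A)\le S$ and ``no'' if
$\mu^+_{C\eps}(A)>S$}
Set $\delta=\eps S/2$ if $S\ge4\kappa$, and $\delta=\delta_*$ otherwise\;
Run the test of Lemma~\ref{lem:gap}; if it rejects, return ``no''\;
If $S\ge4\kappa$ or the space is Gaussian, return ``yes''\;
Obtain numbers $a(\xi)$ from Lemma~\ref{lem:learn}, with $M=\kappa/\eps$ and
$\alpha=\eps/\sqrt M$\;
Return ``yes'' iff some set $A'$ with $\mu^+(A')\le S$ has
$|\widehat{1_{A'}}(\xi)-a(\xi)|\le\alpha$ for all $|\xi|\le M$\;
\caption{testing surface area exactly}\label{alg}
\end{algorithm}

\paragraph{Surface area testing in other spaces}
Neeman's tester also works on weighted manifolds, so one may ask whether
Theorem~\ref{thm:exact} holds whenever the curvature is non-negative. It does
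not, even for flat tori. In this generality the right exponent of $1/\eta$ is
$2$.

\begin{theorem}\label{thm:general}
Let $0<\eta<1/10$.
\begin{enumerate}
\item[(a)] If $P_t$ has curvature $0$, then for all $S>0$ and $0<\eps<1$ there
is a non-adaptive $(S,\eps,\eta)$-tester with
$O(\eps^{-1}\eta^{-2}\sqrt{\log(1/\eta)})$ queries.
\item[(b)] There is a flat torus on which every $(4,\eps_0,\eta)$-tester,
adaptive or not, makes $\Omega(\eta^{-2}/\log(1/\eta))$ queries. Here
$\eps_0>0$ is a universal constant.
\end{enumerate}
\end{theorem}

We leave open whether Theorem~\ref{thm:exact} extends to all log-concave
measures on $\R^n$.

\section{Markov semigroups and level sets}\label{sec:semigroup}

In this section, as in~\cite{Neeman}, $P_t$ is the symmetric diffusion semigroup
of a connected weighted Riemannian manifold with probability measure $\mu$. It
has \emph{curvature $R$} if $|\nabla P_tf|\le e^{-Rt}P_t|\nabla f|$. Write $\phi$
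and $\Phi$ for the Gaussian density and distribution function, and put
$I=\phi\circ\Phi^{-1}$.

\begin{theorem}[Bakry and Ledoux~\cite{BL}]\label{thm:BL}
If $P_t$ has curvature $R$ and $0\le f\le1$, then
$|\nabla P_tf|\le c_R(t)I(P_tf)$.
\end{theorem}

This implies~\eqref{eq:ledoux}. Indeed, $\NS_t(A)=2\int_A(1-P_t1_A)\,d\mu$, so
integration by parts bounds its derivative in $t$ by
$2\mu^+(A)\|\nabla P_t1_A\|_\infty$, and $I\le(2\pi)^{-1/2}$.

Following Kothari et al.\ and Neeman, we look for $B$ among the superlevel sets
of $P_t1_A$, using the coarea formula and Theorem~\ref{thm:BL}. The difference is
that we do not fix the range of thresholds in advance. We allow every threshold
whose superlevel set is close enough to $A$.

\begin{lemma}\label{lem:levels}
Let $0<\mu(A)<1$, $\sigma=1/c_R(t)$ and $m,K\ge0$. Suppose that
$\mu^+_r(A)\ge m$ for $r=2\NS_t(A)+m\sigma K$. Then
\[
 \NS_t(A)\ge\sqrt{2/\pi}\,m\sigma(1-e^{-K^2/2})
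 \quad\text{and}\quad
 \int I(P_t1_A)\,d\mu\ge m\sigma(1-3e^{-K^2/4}).
\]
\end{lemma}

\begin{proof}
Let $h=\Phi^{-1}(P_t1_A)$, so that $|\nabla h|\le1/\sigma$. Wherever $A$
disagrees with $\{h>0\}$ or with $\{h\ge0\}$, we have $|P_t1_A-1_A|\ge1/2$.
Hence both sets are within distance $2\NS_t(A)$ of $A$.

Let $0<y\le K$, and suppose that $\mu(0<h<y)<m\sigma y$. Then every set
$\{h>s\}$ with $0<s<y$ is within distance $r$ of $A$. The coarea formula gives
\[
 my\le\int_0^y\mu^+(\{h>s\})\,ds=\int_{\{0<h<y\}}|\nabla h|\,d\mu<my,
\]
a contradiction. The same argument applies to $\{-y<h<0\}$. Thus
$\mu(|h|<y)\ge2m\sigma y$ for $0<y\le K$, and
\begin{align*}
 \NS_t(A)\ge\int\Phi(-|h|)\,d\mu
 &=\int_0^\infty\phi(y)\,\mu(|h|<y)\,dy\ge2m\sigma\int_0^Ky\phi(y)\,dy,\\
 \int I(P_t1_A)\,d\mu=\int\phi(h)\,d\mu
 &=\int_0^\infty y\phi(y)\,\mu(|h|<y)\,dy\ge2m\sigma\int_0^Ky^2\phi(y)\,dy .
\end{align*}
Evaluating the first integral gives the first claim. The second follows from
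$\int_\R y^2e^{y^2/4}\phi(y)\,dy=2^{3/2}<3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ns}]
We may assume that $0<\mu(A)<1$. Take
$m=(1+\eta)\sqrt{\pi/2}\,\NS_t(A)/\sigma$ and $K=\sqrt{2\log(2/\eta)}$. The
first conclusion of Lemma~\ref{lem:levels} fails, because
$(1+\eta)(1-\eta/2)>1$. Hence $\mu^+_r(A)<m$, where
\[
 r\le\big(2+2\sqrt{\pi\log(2/\eta)}\big)\NS_t(A)
 \le6\sqrt{\log(2/\eta)}\,\NS_t(A).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
Let $A=[0,1/2)\subset\T^1$, let $\sigma=\sqrt{2t}$ be small, and let $Z$ be a
standard Gaussian variable. Then
$\NS_t(A)=2\,\E\operatorname{dist}(\sigma Z,\Z)
\le2\sigma\sqrt{2/\pi}-2\Pr(\sigma|Z|\ge1)$.
For $\eta=e^{-1/\sigma^2}$, the area bound in Theorem~\ref{thm:ns} is therefore
less than $2$. This forces $\mu(B)\in\{0,1\}$, and so
$d(A,B)=\frac12\ge\frac14\sqrt{\log(1/\eta)}\,\NS_t(A)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:general}(a)]
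Put $a=\eps/(12\sqrt{\log(6/\eta)})$, and choose $t$ with $2\sqrt{t/\pi}\,S=a$.
If $\mu^+(A)\le S$, then $\NS_t(A)\le a$ by~\eqref{eq:ledoux}. If
$\NS_t(A)\le(1+\eta/3)a$, then Theorem~\ref{thm:ns} with $\eta/3$ gives
$\mu^+_\eps(A)\le(1+\eta/3)^2S\le(1+\eta)S$. Now $\NS_t(A)$ is the probability
that $1_A$ differs at times $0$ and $t$ of the stationary diffusion. So
$O(a^{-1}\eta^{-2})$ pairs of queries distinguish $\NS_t(A)\le a$ from
$\NS_t(A)>(1+\eta/3)a$.
\end{proof}

\section{Gluing and additive gaps}

In Sections 3--5, the space is $\T^n$ or Gaussian space, $\eps$ is smaller than
a universal constant, and $Z$ is a standard Gaussian vector in $\R^n$. We first
show how to move part of the way from one set to another.

\begin{lemma}\label{lem:glue}
Let $B_0$ and $B_1$ have finite surface area.
\begin{enumerate}
\item[(a)] If $\ell\ge\max\{\eps,d(B_0,B_1)\}$, then
\[
 \mu^+_{2\eps}(B_0)\le
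 \Big(1-\frac\eps\ell\Big)\mu^+(B_0)+\frac\eps\ell\,\mu^+(B_1)+2\kappa\eps .
\]
\item[(b)] If $\mu^+(B_0)\le\mu^+(B)+\Lambda d(B_0,B)$ whenever
$d(B_0,B)\le\eps$, then
\[
 \mu^+(B_0)\le\mu^+(B_1)+(2\kappa+\Lambda)\,d(B_0,B_1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the space along the hyperplanes $\{x_i\in a_i+q^{-1}\Z\}$, $i\le b$, where
the $a_i$ are uniform in $[0,1/q]$. Each cell has measure at most
$q^{-b}\le\eps$. By Fubini's theorem, the part of the grid inside
$B_0\triangle B_1$ has expected weighted area $\kappa d(B_0,B_1)$. Also, almost
surely, the grid is null for both perimeter measures, and almost every point of
it is a Lebesgue point of both indicator functions. Fix such a grid for which
the area above is at most its mean.

For an open cell $Q$, let $w_Q$ be the weighted area of
$\partial Q\cap(B_0\triangle B_1)$, and let $\mu^+(\,\cdot\,;Q)$ denote surface
area inside $Q$. Define the cost and the gain of $Q$ by
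\[
 c_Q=\mu(Q\cap(B_0\triangle B_1))\le\eps,\qquad
 g_Q=\mu^+(B_0;Q)-\mu^+(B_1;Q)-w_Q .
\]
Then $\sum c_Q=d(B_0,B_1)$ and
$\sum g_Q\ge\mu^+(B_0)-\mu^+(B_1)-2\kappa d(B_0,B_1)$. Replacing $B_0$ by $B_1$
on a finite family of cells moves it by their total cost. By the cut-and-paste
formula for perimeter~\cite[Chapter~16]{Maggi}, it lowers the surface area by at
least their total gain.

In~(b), using one cell at a time gives $g_Q\le\Lambda c_Q$, and we sum over $Q$.
For~(a), take any finite family of cells with positive gain. Select its cells in
decreasing order of $g_Q/c_Q$ until the cost reaches $\eps$ or no cells remain.
The selected cells cost at most $2\eps$ and carry at least a fraction
$\eps/\ell$ of the family's gain. Now let the family exhaust the cells with
positive gain.
\end{proof}

Next we give a tester with an additive gap $\delta$. It estimates noise
sensitivity by a telescoping sum over scales, as in multilevel Monte
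Carlo~\cite{Giles}. If the sum has large variance, then Lemma~\ref{lem:glue}
provides a correspondingly large saving in surface area, and less accuracy is
needed.

\begin{lemma}\label{lem:gap}
Let $\bar S=S+\kappa$ and $0<\delta\le\bar S$. There is a non-adaptive test
that, with probability at least $0.9$, accepts if $\mu^+(A)\le S$ and rejects if
$\mu^+_{3\eps}(A)>S+\delta$. Up to powers of $\log(\bar S/(\eps\delta))$, it
makes $O(\bar S/(\eps\delta)+\bar S^2/\delta^2)$ queries.
\end{lemma}

\begin{proof}
Let $X\sim\mu$ be independent of $Z$. Put $X_s=X+sZ$ on the torus, and
$X_s=X\cos s+Z\sin s$ in Gaussian space. Both processes are stationary. For
$0<s\le1$, let
\[
 G(s)=\sqrt{\pi/2}\;s^{-1}\Pr\big(1_A(X_0)\ne1_A(X_s)\big).
\]
The probability equals $\NS_t(A)$, where $s=\sqrt{2t}$ on the torus and
$\cos s=e^{-t}$ in Gaussian space. In both cases $\int_0^tc_R=s$, so
$G(s)\le\mu^+(A)$. Moreover, $c_R(t)$ equals $1/s$ or $\cot s$ respectively, so
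$c_R(t)\le1/s$.

Set $\eta=\delta/(6\bar S)$, $K=6\sqrt{\log(2/\eta)}$ and
$k=\lceil\log_2(3K/\eps)\rceil$. For $0\le j\le k$, let $s_j=2^{j-k}/\bar S$ and
$G_j=G(s_j)$. By stationarity,
\[
 D_j:=G_j-G_{j+1}=\sqrt{\pi/2}\;s_j^{-1}
 \Pr\big(1_A(X_0)\ne1_A(X_{s_j})\ne1_A(X_{2s_j})\big)\ge0 .
\]
Define $\Gamma=k^{-1}\sum_{j<k}2^{-j-2}D_j$ and
$\Gamma'=(\Gamma-2\kappa\eps)_+$. We claim that
\begin{equation}\label{eq:sound}
 \mu^+_{3\eps}(A)>S+\delta\quad\Longrightarrow\quad G_0-\Gamma'>S+\delta/2 .
\end{equation}
If $G_0>3\bar S$, this follows from $\Gamma\le G_0/4$. Otherwise
Theorem~\ref{thm:ns} gives sets $B_j$ with $d(A,B_j)\le Ks_jG_j\le2^j\eps$ and
$\mu^+(B_j)\le G_j+\delta/2$. In particular,
$\mu^+_{3\eps}(A)\le G_0+\delta/2$. Lemma~\ref{lem:glue}(a), applied to $B_0$
and $B_{j+1}$ with $\ell=2^{j+2}\eps$, also gives
\[
 \mu^+_{3\eps}(A)\le G_0-2^{-j-2}D_j+2\kappa\eps+\delta/2 .
\]
Averaging over $j$ and combining the two bounds, we get
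$\mu^+_{3\eps}(A)\le G_0-\Gamma'+\delta/2$. This proves~\eqref{eq:sound}.

Estimate each of $D_0,\dots,D_{k-1},G_k$ from $m$ independent samples of the
event that defines it. This gives unbiased estimates $\hat G_0$ of
$G_0=G_k+\sum_jD_j$ and $\hat\Gamma$ of $\Gamma$. Since
$s_0\ge\eps/(6K\bar S)$ and $\Gamma\le\Gamma'+2\bar S\eps$, each has variance at
most
\[
 \frac2m\Big(\sum_{j<k}\frac{D_j}{s_j}+\bar S^2\Big)
 =\frac2m\Big(\frac{4k\Gamma}{s_0}+\bar S^2\Big)
 \le\frac{CkK}m\Big(\frac{\bar S\Gamma'}\eps+\bar S^2\Big).
\]
Let $m$ be a large multiple of $kK(\bar S/(\eps\delta)+\bar S^2/\delta^2)$. By
Chebyshev's inequality, with probability at least $0.9$ both errors are at most
$(\Gamma'+\delta)/6$. In that case
$W=\hat G_0-\frac12(\hat\Gamma-2\kappa\eps)_+$ satisfies
\[
 G_0-\Gamma'-\delta/4\le W\le G_0+\delta/4 .
\]
We accept if and only if $W\le S+\delta/4$. This takes at most $3(k+1)m$
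queries.
\end{proof}

\section{Approximate local minimizers}

We now prove Theorem~\ref{thm:rigid}, writing $\delta=\delta_*$. In Gaussian
space, positive curvature outweighs the loss in Theorem~\ref{thm:ns}.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}(a)]
Let $p=\mu^+(B)$. Lemma~\ref{lem:glue}(a) with $B_1=\emptyset$ and $\ell=1$ gives
$p-\delta\le(1-\eps)p+2\kappa\eps$, so $p\le3\kappa$.

Suppose that $p\ge\eps$. Put $\theta=c_1\eps/(p\sqrt L)$ for a small constant
$c_1$, so that $c_1\eps^3\le\theta<1$. Apply Theorem~\ref{thm:ns}
and~\eqref{eq:ledoux} with $e^{-t}=\cos\theta$ and $\eta=\theta^2/6$. We obtain a
set $B'$ with $d(B,B')\le6\sqrt{\log(12/\theta^2)}\,\theta p\le2\eps$. Since
$\theta\cot\theta\le1-\theta^2/3$,
\[
 \mu^+(B')\le(1+\theta^2/6)\,p\,\theta\cot\theta\le p-\frac{\theta^2p}6
 \le p-\frac{c_1^2\eps^2}{18\kappa L}.
\]
This contradicts the hypothesis if $c<c_1^2/18$. Hence $p<\eps$. The Gaussian
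isoperimetric inequality gives $p\ge\sqrt{2/\pi}\min\{\mu(B),1-\mu(B)\}$, which
completes the proof.
\end{proof}

The rest of the section proves part~(b). We will build from the boundary a
matrix field that is nearly of rank one, nearly curl-free, and has nearly the
divergence of a Hessian. These properties force its mean to be nearly of rank
one, by a computation in the spirit of the div--curl lemma of Murat and
Tartar~\cite{Murat}. Matrix norms are Hilbert--Schmidt norms.

\paragraph{A penalized problem}
As in the selection principle of Cicalese and Leonardi~\cite{CL}, we first
replace $B$ by a better set. Let $\Lambda=\delta/\eps\le1$, and let $\Omega$
minimize $\mu^+(\Omega)+\Lambda d(\Omega,B)$ subject to $d(\Omega,B)\le2\eps$.
Comparison with $B$, together with the hypothesis, gives $d(\Omega,B)\le\eps$.
Therefore
\begin{equation}\label{eq:min}
 \mu^+(\Omega)\le\mu^+(F)+\Lambda d(\Omega,F)
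 \quad\text{whenever }d(\Omega,F)\le\eps .
\end{equation}
It suffices to prove the conclusion for $\Omega$, and we may assume that
$0<\mu(\Omega)<1$. Write $\nabla1_\Omega=\nu\rho_0$, where $\rho_0$ is the
perimeter measure and $\nu$ is the unit normal. Let $p=\mu^+(\Omega)$.

\begin{lemma}\label{lem:trace}
Every smooth $f\ge0$ satisfies
$\int f\,d\rho_0\le\int|\nabla f|+3\kappa\int f$. In particular, $p\le3\kappa$.
\end{lemma}

\begin{proof}
If $F$ is open with smooth boundary, then
$\mu^+(\Omega\setminus F)\le p-\rho_0(F)+\mu^+(F)$. By~\eqref{eq:min} and
Lemma~\ref{lem:glue}(b), it follows that $\rho_0(F)\le\mu^+(F)+3\kappa\mu(F)$.
Take $F=\{f>s\}$ and integrate over the regular values $s>0$.
\end{proof}

\paragraph{Smoothing}
Let $T_\sigma f(x)=\E f(x+\sigma Z)$ and $u_\sigma=T_\sigma1_\Omega$. Where
$\nabla u_\sigma\ne0$, put
$\mathbf n_\sigma=\nabla u_\sigma/|\nabla u_\sigma|$. Define
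\[
 J(\sigma)=\int|\nabla u_\sigma|,\qquad
 D(\sigma)=\int_{\{\nabla u_\sigma\ne0\}}
 |\nabla u_\sigma|\,|\nabla\mathbf n_\sigma|^2 .
\]
The function $J$ is non-increasing and at most $p$.

\begin{lemma}\label{lem:scale}
There is a scale $\sigma$ with $c\eps/(\kappa\sqrt L)\le\sigma\le\eps/\kappa$
such that $p-J(\sigma)\le4\delta$ and $D(\sigma)\le11\delta/\sigma^2$.
\end{lemma}

\begin{proof}
Choose $K=C\sqrt L\ge2$ such that $9\kappa e^{-K^2/4}\le\delta$, and put
$\sigma_0=\eps/(12\kappa K)$. We apply Lemma~\ref{lem:levels} to $\Omega$, with
$\sqrt{2t}=2\sigma_0$ and $m=(p-\delta)_+$. Its hypothesis holds
by~\eqref{eq:min}, because~\eqref{eq:ledoux} gives
$r\le4\sigma_0p+2\sigma_0pK\le\eps$. Hence
$\int I(u_{2\sigma_0})\ge2\sigma_0(p-2\delta)$.

On the other hand, $\partial_\sigma u_\sigma=\sigma\Delta u_\sigma$ and
$II''=-1$. So Theorem~\ref{thm:BL} gives
\[
 \frac d{d\sigma}\int I(u_\sigma)
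 =\sigma\int\frac{|\nabla u_\sigma|^2}{I(u_\sigma)}\le J(\sigma).
\]
Since $\int I(u_\sigma)\to0$ as $\sigma\to0$, we get
$\int I(u_{2\sigma_0})\le\sigma_0p+\sigma_0J(\sigma_0)$. Thus
$J(\sigma_0)\ge p-4\delta$.

For $F_a(w)=\sqrt{a^2+|w|^2}$, integration by parts gives
\[
 -\frac d{d\sigma}\int F_a(\nabla u_\sigma)
 =\sigma\int\sum_i\big\langle\nabla^2F_a(\nabla u_\sigma)\,
 \partial_i\nabla u_\sigma,\;\partial_i\nabla u_\sigma\big\rangle .
\]
The integrand is non-negative. As $a\to0$, it tends to
$|\nabla u_\sigma||\nabla\mathbf n_\sigma|^2$ wherever $\nabla u_\sigma\ne0$. By
Fatou's lemma,
$\int_{\sigma_0/2}^{\sigma_0}\sigma D(\sigma)\,d\sigma\le4\delta$. So some
$\sigma\in[\sigma_0/2,\sigma_0]$ has the required properties.
\end{proof}

Fix this $\sigma$ and drop it from $u$, $\mathbf n$ and $D$. Our choice of
$\delta$ ensures that
\begin{equation}\label{eq:budget}
 \kappa\delta/\sigma^2\le C\eps^2 .
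\end{equation}
Define
\[
 \rho=T_\sigma\rho_0,\qquad V=T_\sigma(\nu\nu^T\rho_0),\qquad
 U=\frac{\nabla u\,\nabla u^T}{|\nabla u|},\qquad H=\dv V-\nabla\rho,
\]
with $U=0$ where $\nabla u=0$. Note that $V$ has trace $\rho$, and that
$|\nabla u|\le\rho$.

\begin{lemma}\label{lem:errors}
Each of $\int(\rho^2-|V|^2)$, $\|V-U\|_2^2$ and $2\|\rho\|_2\|H\|_2+\|H\|_2^2$ is
at most $C\eps^2$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be smooth. For a unit vector $w$ we have
$w\cdot\nabla T_\sigma f(x)=\sigma^{-1}\E[f(x+\sigma Z)\,w\cdot Z]$. So
H\"older's inequality gives
$|\nabla T_\sigma f|\le C\sigma^{-1}(T_\sigma f^{6/5})^{5/6}$. Applying
Lemma~\ref{lem:trace} to $T_\sigma f$ yields
$\int f\rho\le C\sigma^{-1}\|f\|_{6/5}$. By duality, $\|\rho\|_6\le C/\sigma$.

Put $g=\rho-|\nabla u|$. Then $0\le g\le\rho$ and $\int g\le4\delta$. Splitting
according to whether $\rho\le\sigma^{-2}$, we find
\begin{equation}\label{eq:rhog}
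 \int g^2\le\int\rho g\le\sigma^{-2}\int g+\sigma^8\int\rho^6\le C\eps^2 .
\end{equation}
Since $\nabla u=T_\sigma(\nu\rho_0)$, the Cauchy--Schwarz inequality shows that
$V-\nabla u\nabla u^T/\rho$ is positive semidefinite. Its trace is
$\rho-|\nabla u|^2/\rho\le2g$. Also $|U-\nabla u\nabla u^T/\rho|\le g$. Hence
$|V-U|\le3g$ and $\rho-2g\le|V|\le\rho$, and the latter gives
$\rho^2-|V|^2\le4\rho g$. The first two bounds now follow from~\eqref{eq:rhog}.

Apply~\eqref{eq:min} to the images of $\Omega$ under the flow of a smooth vector
field $X$. The first variation formula~\cite[Chapter~17]{Maggi} gives
\[
 \Big|\int\big(\dv X-\nu\cdot(\nabla X)\nu\big)\,d\rho_0\Big|
 \le\Lambda\int|X|\,d\rho_0 .
\]
Taking $X$ to be a constant vector times a translate of the kernel of
$T_\sigma$, we get $|H|\le\Lambda\rho$ pointwise. Since $|\nabla u|\le1/\sigma$,
we have $\|\rho\|_2^2\le\int\rho g+p/\sigma\le C\kappa/\sigma$. So the third
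quantity is at most $3\Lambda\|\rho\|_2^2\le C\kappa\delta/(\eps\sigma)$. This is
at most $C\eps^2$ by~\eqref{eq:budget}, because $\sigma\le\eps$.
\end{proof}

For $\xi\in\Z^n\setminus\{0\}$, let $\Pi_\xi$ be the orthogonal projection onto
$\xi^\perp$. The next lemma says that the rows of $U$ are nearly curl-free.

\begin{lemma}\label{lem:curl}
$Y:=\sum_{\xi\ne0}|\hat U(\xi)\Pi_\xi|^2\le C\eps^2$.
\end{lemma}

\begin{proof}
The field $U$ is Lipschitz, and its $l$th row is $\mathbf n_l\nabla u$. Let
$\curl U$ be the array with entries $\partial_iU_{lj}-\partial_jU_{li}$, for all
$l$ and all $i<j$. It vanishes almost everywhere on $\{\nabla u=0\}$. Elsewhere
its entries are
$\partial_i\mathbf n_l\,\partial_ju-\partial_j\mathbf n_l\,\partial_iu$, so
$|\curl U|\le|\nabla u||\nabla\mathbf n|$.

Let $\psi$ be the mean-zero solution of $-\Delta\psi=\curl U$. Lagrange's
identity gives
$|\widehat{\curl U}(\xi)|=2\pi|\xi|\,|\hat U(\xi)\Pi_\xi|$. Therefore
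\[
 Y=\|\nabla\psi\|_2^2=\int\psi\cdot\curl U
 \le\Big(\int|\psi|^2\rho\Big)^{1/2}D^{1/2}.
\]
Apply Lemma~\ref{lem:trace} to $T_\sigma|\psi|^2$, and use the Poincar\'e
inequality $2\pi\|\psi\|_2\le\|\nabla\psi\|_2$. This gives
\[
 \int|\psi|^2\rho\le2\|\psi\|_2\|\nabla\psi\|_2+3\kappa\|\psi\|_2^2\le\kappa Y .
\]
Thus $Y\le\kappa D\le C\eps^2$, by Lemma~\ref{lem:scale} and~\eqref{eq:budget}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}(b)]
For $\xi\ne0$, put $\omega=\xi/|\xi|$. Then
$\hat H=2\pi i|\xi|(\hat V\omega-\hat\rho\,\omega)$, so
\[
 |\hat V|^2=|\hat V\omega|^2+|\hat V\Pi_\xi|^2
 \le(|\hat\rho|+|\hat H|)^2+2|\hat V-\hat U|^2+2|\hat U\Pi_\xi|^2 .
\]
At $\xi=0$ we have $\hat\rho(0)=p$ and
$\hat V(0)=\bar V:=\int\nu\nu^T\,d\rho_0$. Parseval's identity and
Lemmas~\ref{lem:errors} and~\ref{lem:curl} now give
\[
 p^2-|\bar V|^2=\int(\rho^2-|V|^2)
 +\sum_{\xi\ne0}\big(|\hat V(\xi)|^2-|\hat\rho(\xi)|^2\big)\le C\eps^2 .
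\]
The matrix $\bar V$ is positive semidefinite with trace $p$. Let $\lambda$ be its
largest eigenvalue, so that $|\bar V|^2\le\lambda p$. Let $v$ be a corresponding
unit eigenvector, and let $\nu^\perp$ be the projection of $\nu$ onto $v^\perp$.
Then
\[
 \Big(\int|\nu^\perp|\,d\rho_0\Big)^2\le p\int|\nu^\perp|^2\,d\rho_0
 =p(p-\lambda)\le p^2-|\bar V|^2\le C\eps^2 .
\]
Finally, $d(\Omega,\Omega+z)\le\int|\nu\cdot z|\,d\rho_0$ for every $z\in\R^n$.
Taking $z=Z^\perp$ and averaging completes the proof.
\end{proof}

\section{The exact tester}

On the torus it remains to handle the exceptional sets. We estimate Fourier
coefficients without finding out which coordinates they involve. The method,
hashing the coordinates at random, comes from junta testing and implicit
learning~\cite{FKRSS,DLMORSW}; see also~\cite{GOSSW}. By a \emph{symmetry} of
$\T^n$ we mean a permutation of the coordinates composed with a translation.

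\begin{lemma}\label{lem:learn}
Let $M\ge1$, $0<\alpha<1/2$ and $f:\T^n\to\{0,1\}$ be measurable. With
$O(\alpha^{-2}M^2\log(M/\alpha))$ non-adaptive queries, one can produce numbers
$a(\xi)$ with the following property. With probability at least $0.9$, there is
a symmetry $\iota$ such that $|a(\xi)-\widehat{f\circ\iota}(\xi)|\le\alpha$ for
all $\xi\in\Z^n$ with $|\xi|\le M$.
\end{lemma}

\begin{proof}
Put $\tau=10^{-7}\alpha^4$ and $r=\lceil CM^4/\tau^2\rceil$. Let
$\mathcal H=\{\xi:|\hat f(\xi)|^2\ge\tau\}$, so that $|\mathcal H|\le1/\tau$.
Choose $h:[n]\to[r]$ and $x,x'\in\T^n$ uniformly and independently. Define
$F_x:\T^r\to\{0,1\}$ by $F_x(y)=f(x+(y_{h(i)})_{i\le n})$, and define
$h_*\xi\in\Z^r$ by $(h_*\xi)_j=\sum_{h(i)=j}\xi_i$. As an identity in $L_2(dx)$,
\[
 \hat F_x(\zeta)=\sum_{h_*\xi=\zeta}\hat f(\xi)e^{2\pi i\xi\cdot x}.
\]
Let $R_x(\zeta)$ be the part of this sum with $\xi\notin\mathcal H$. We claim
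that each of the following holds with probability at least $0.99$.
\begin{enumerate}
\item[(i)] The map $h_*$ is injective on $\mathcal H$.
\item[(ii)] Let $N\subset[n]$ be the union of the supports of those
$\xi\in\mathcal H$ that have at most $M^2$ non-zero coordinates. Then $h$ is
injective on $N$, and every other $\xi\in\mathcal H$ has $|h_*\xi|>M$.
\item[(iii)] $\max\{|R_x(\zeta)|,|R_{x'}(\zeta)|\}\le\alpha/10$ for all
$\zeta\in h_*\mathcal H$.
\item[(iv)] $\min\{|R_x(\zeta)|,|R_{x'}(\zeta)|\}\le\alpha/10$ for all
$\zeta\in\Z^r$.
\end{enumerate}
If $\xi_i\ne\xi_i'$, then given the other values of $h$, at most one value of
$h(i)$ makes $h_*\xi=h_*\xi'$. So distinct frequencies collide with probability
at most $1/r$, which gives~(i).

The first part of~(ii) holds because $|N|\le M^2/\tau$. For the second, choose
$l=\lfloor M^2\rfloor+1$ coordinates in the support of $\xi$, and condition on
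the other values of $h$. If the image of the rest of $\xi$ has at least $2l$
non-zero coordinates, then $h_*\xi$ has at least $l$. Otherwise, with
probability at least $1-3l^2/r$, the chosen coordinates land in distinct
positions outside the support of that image, and the same conclusion holds. Now
take a union bound over $\mathcal H$.

For~(iii) and~(iv), put
$w_\zeta=\E_x|R_x(\zeta)|^2
=\sum_{\xi\notin\mathcal H,\,h_*\xi=\zeta}|\hat f(\xi)|^2$.
The collision bound gives $\E_h\sum_{\xi\in\mathcal H}w_{h_*\xi}\le1/(\tau r)$
and $\E_h\sum_\zeta w_\zeta^2\le\tau+1/r$. By Markov's inequality and the
independence of $x$ and $x'$, the two failure probabilities are at most
$200/(\alpha^2\tau r)$ and $10^4\alpha^{-4}(\tau+1/r)$. This proves the claim.

There are at most $(2r+1)^{M^2}$ vectors $\zeta\in\Z^r$ with $|\zeta|\le M$. By
Hoeffding's inequality, $O(\alpha^{-2}M^2\log r)$ uniform samples estimate all
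the corresponding $\hat F_x(\zeta)$ and $\hat F_{x'}(\zeta)$ to within
$\alpha/10$, with probability at least $0.99$. Keep $\zeta$ if both of its
estimates have modulus at least $\alpha/2$.

Suppose that all five events occur. By~(iv) and~(i), a kept $\zeta$ equals
$h_*\xi$ for a unique $\xi\in\mathcal H$. By~(ii), this $\xi$ is supported in
$N$, so $\zeta$ is just $\xi$ with its coordinates renamed by $h$. By~(iii), the
estimate of $\hat F_x(\zeta)$ is within $\alpha/5$ of
$\hat f(\xi)e^{2\pi i\xi\cdot x}$. Conversely, if $|\xi|\le M$ and
$|\hat f(\xi)|>\alpha$, then $h_*\xi$ is kept.

The kept vectors use at most $n$ coordinates in total. Rename these injectively
as elements of $[n]$. Let $a$ be the estimate of $\hat F_x$ on the renamed
vectors, and zero elsewhere. The composition of the two renamings extends to a
permutation of $[n]$. This permutation and the translation by $x$ give $\iota$.
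\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We show that Algorithm~\ref{alg} behaves as stated; the theorem then follows on
dividing $\eps$ by a constant. All of its queries can be chosen in advance. Both
subroutines succeed with probability at least $0.8$, and we assume that they do.

If $\mu^+(A)\le S$, then the first test accepts, and $A'=\iota^{-1}(A)$ passes
the last step. Now suppose that $\mu^+_{C_1\eps}(A)>S$ for a large constant
$C_1\ge5$, and that the first test accepts. Then there is a set $B$ with
$d(A,B)\le3\eps$ and $\mu^+(B)\le S+\delta$. Consequently,
\begin{equation}\label{eq:stuck}
 \mu^+_{2\eps}(B)\ge\mu^+_{5\eps}(A)>S\ge\mu^+(B)-\delta .
\end{equation}
If $S\ge4\kappa$, then Lemma~\ref{lem:glue}(a) with $B_1=\emptyset$ and $\ell=1$
gives $\mu^+_{2\eps}(B)\le(1-\eps)(S+\delta)+2\kappa\eps\le S$,
contradicting~\eqref{eq:stuck}. So $S<4\kappa$, and Theorem~\ref{thm:rigid}
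applies to $B$. In Gaussian space it gives $\mu^+_{2\eps}(B)=0$, which again
contradicts~\eqref{eq:stuck}.

On the torus, it gives a direction $v$. Write $\xi^\perp$ for the projection of
$\xi$ onto $v^\perp$. Then
\begin{align*}
 2\sum_\xi|\widehat{1_B}(\xi)|^2\big(1-e^{-2\pi^2|\xi^\perp|^2}\big)
 &=\E\,d(B,B+Z^\perp)\le C\eps,\\
 2\sum_\xi|\widehat{1_B}(\xi)|^2\big(1-e^{-2\pi^2|\xi|^2/M^2}\big)
 &=\E\,d(B,B+Z/M)\le\mu^+(B)/M\le5\eps .
\end{align*}
Hence the squared Fourier coefficients of $1_B$, and therefore those of $1_A$,
sum to $O(\eps)$ outside
\[
 \Xi=\{\xi\in\Z^n:|\xi|\le M,\ |\xi^\perp|\le1/4\}.
\]
Distinct points of $\Xi$ differ by more than $1/2$ in the direction $v$, so
$|\Xi|\le5M$.

Suppose that the last step accepts. After applying a symmetry to $A'$, we have
$\mu^+(A')\le S$ and $|\widehat{1_A}-\widehat{1_{A'}}|\le2\alpha$ on $\Xi$.
Splitting the inner product below into frequencies inside and outside $\Xi$, we
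get
\[
 d(A,A')=\mu(A')-\mu(A)+2\langle1_A,1_A-1_{A'}\rangle
 \le2\alpha+4\alpha\sqrt{5M}+C\sqrt{\eps\,d(A,A')} .
\]
Since $\alpha=\eps/\sqrt M$, this gives $d(A,A')=O(\eps)$, a contradiction if
$C_1$ is large. So the algorithm is correct.

If $S\ge4\kappa$, it makes $\tilde O(\eps^{-2})$ queries. If $S<4\kappa$, then
Lemma~\ref{lem:gap} uses $\tilde O(\kappa^2/\delta_*^2)$ queries, and on the
torus Lemma~\ref{lem:learn} uses $\tilde O(\kappa^3\eps^{-5})$ more. The totals
are
\[
 \tilde O(\eps^{-4-4/n})\ \text{ in Gaussian space},\qquad
 \tilde O(\eps^{-8-8/n})\ \text{ on }\T^n .
\]
This proves the theorem unless $S<4\kappa$ and $n<4$ (in Gaussian space) or
$n<8$ (on the torus).

In those cases we learn $A$ directly, with $\tilde O(\eps^{-n-1})$ queries. Take
the torus, or a cube of side $O(\sqrt L)$ and Gaussian measure at least
$1-\eps$. Divide it into $\tilde O((\kappa/\eps)^n)=\tilde O(\eps^{-n-1})$ cubes
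$Q$ of side $\Theta(\eps/\kappa)$. Query one $\mu$-random point of each cube,
and let $A'$ be the union of the cubes whose point lies in $A$. The density of
$\mu$ varies by a bounded factor on each cube, so the $L_1$ Poincar\'e
inequality on cubes gives
\[
 \E\,d(A,A')\le\eps+2\sum_Q\min\{\mu(Q\cap A),\mu(Q\setminus A)\}
 \le\eps+C\frac\eps\kappa\,\mu^+(A).
\]
Estimate $d(A,A')$ to within $\eps$ from $O(\eps^{-2})$ further random points.
For a large constant $C_2$, accept if and only if the estimate is at most
$C_2\eps$ and $\mu^+_{C_2\eps}(A')\le S$. Completeness follows from Markov's
inequality, and soundness from the triangle inequality.
\end{proof}

\section{A lower bound on flat tori}

The standard torus has enough symmetry that we never had to identify the
direction of a slab. On other flat tori, the area of a slab can depend on its
direction in a complicated way. This is the basis of
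Theorem~\ref{thm:general}(b).

Let $N=\lfloor1/(25\eta^2)\rfloor$ and $n=2^{N+1}$. Let $z_1,\dots,z_n$ list
every vector of $\{\pm N^{-1/2}\}^N$ twice, once in each half of the list. Give
$\R^n/\Z^n$ the flat metric in which a covector $\xi$ has squared norm
\[
 \|\xi\|^2=|\xi|^2+\Big|\sum_l\xi_lz_l\Big|^2 .
\]
The normalized volume $\mu$ is still Lebesgue measure, and
$\mu^+(B)=\int\|\nabla1_B\|$. Here $\nabla$ is the usual coordinate gradient.
For $i\ne j$, let
\[
 A_{ij}=\{x:(x_i+x_j)\bmod1\in[0,1/2)\}.
\]
Its surface area is $2\|e_i+e_j\|=2\sqrt{4+2z_i\cdot z_j}$. We need these slabs
to be local minimizers, with a radius that does not depend on the dimension.

\begin{lemma}\label{lem:slab}
There is a universal $\eps_0>0$ such that
$\mu^+_{\eps_0}(A_{ij})=\mu^+(A_{ij})$.
\end{lemma}

\begin{proof}
Put $\xi=e_i+e_j$, so that $\|\xi\|\le\sqrt6$. Let $d(B,A_{ij})\le\eps_0$, and
let $f=T_\sigma1_B$ with $\sigma$ small. Then $\int\|\nabla f\|\le\mu^+(B)$, and
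$\int I(f)\to0$ as $\sigma\to0$. Let $\E_\theta$ denote the average over the
leaf $\{x_i+x_j=\theta\}$, and put $v(\theta)=\E_\theta f\in(0,1)$.

Write $\nabla f=\lambda\xi+\beta$, with $\beta$ orthogonal to $\xi$ for the norm
$\|\cdot\|$. Since $\E_\theta\nabla f=v'\xi$, we have $\E_\theta\lambda=v'$.
Also $\|\beta\|\ge|\beta|$, and $|\beta|$ is at least the Euclidean length of
the gradient of $f$ along the leaf. In the Euclidean metric a leaf is a product
of circles of lengths $1$ and $\sqrt2$, so its uniform measure is a
$1$-Lipschitz image of a standard Gaussian measure. It therefore inherits
Bobkov's inequality~\cite{Bobkov}, $I(\E f)\le\E I(f)+\E|\nabla f|$. Thus
$I(v)\le\E_\theta I(f)+\E_\theta\|\beta\|$. By Minkowski's inequality,
\begin{equation}\label{eq:length}
 \mu^+(B)+\int I(f)\ge\int_0^1\sqrt{\|\xi\|^2v'^2+I(v)^2}\,d\theta .
\end{equation}

Let $a_0=\min v$ and $a_1=1-\max v$. On the range of $v$, put
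$w(s)=\max\{a_0/s,\,a_1/(1-s)\}\le1$. The integrand in~\eqref{eq:length} is at
least $\|\xi\||v'|(1-w(v)^2)+I(v)w(v)$. Since $v$ is periodic,
\[
 \int_0^1|v'|(1-w(v)^2)\,d\theta
 \ge2\int_{a_0}^{1-a_1}(1-w(s)^2)\,ds\ge2-4(a_0+a_1).
\]
For small $\sigma$ we have $\|v-1_{[0,1/2)}\|_1\le2\eps_0$. So each of the
disjoint sets $\{v\le8\eps_0\}$ and $\{v\ge1-8\eps_0\}$ has measure at least
$1/4$. The ratio $I(s)/s$ is decreasing and tends to infinity as $s\to0$. Hence,
if $\eps_0$ is small enough,
\[
 \int_0^1I(v)w(v)\,d\theta\ge\frac{I(8\eps_0)}{32\eps_0}(a_0+a_1)
 \ge4\sqrt6\,(a_0+a_1).
\]
So the right side of~\eqref{eq:length} is at least $2\|\xi\|$. Let $\sigma\to0$.
\end{proof}

We finish with a reduction from communication complexity, following the method
of Blais, Brody and Matulef~\cite{BBM}. We use two facts about public-coin
protocols. First, if two players hold $z,z'\in\{\pm N^{-1/2}\}^N$, then deciding
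between $z\cdot z'\le-N^{-1/2}$ and $z\cdot z'\ge N^{-1/2}$ with bounded error
takes $\Omega(N)$ bits. This is the Gap-Hamming bound of Chakrabarti and
Regev~\cite{CR}; it was applied to volume estimation in~\cite{BLNRW}. Second,
two $O(N)$-bit integers can be compared with error probability $1/(100N)$ using
$O(\log N)$ bits~\cite{Nisan}.

\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
The players regard their inputs as $z_i$ and $z_j$, with $i\le n/2<j$. If
$z_i\cdot z_j\le-N^{-1/2}$, then $\mu^+(A_{ij})\le4$. If
$z_i\cdot z_j\ge N^{-1/2}$, then Lemma~\ref{lem:slab} gives
\[
 \mu^+_{\eps_0}(A_{ij})\ge4\sqrt{1+\tfrac12N^{-1/2}}>4(1+\eta).
\]
So it is enough for them to run a $(4,\eps_0,\eta)$-tester on $A_{ij}$.

Suppose that the tester makes $m\le N$ queries. The players simulate it with
public coins, so both know each query point $x\in[0,1)^n$. Its answer is
determined by comparing $x_i$ with $s-x_j$ for $s\in\{\frac12,1,\frac32\}$. The
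players can replace these numbers by their ranks among the at most $4n$ numbers
of the form $x_l$ or $s-x_l$, all of which they both know. The ranks have $O(N)$
bits. The simulation thus uses $O(m\log N)$ bits and adds at most $0.03$ to the
error probability. Therefore $m=\Omega(N/\log N)$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BL} D.~Bakry and M.~Ledoux. L\'evy--Gromov's isoperimetric inequality
for an infinite dimensional diffusion generator. \emph{Invent. Math.} 123, 1996.

\bibitem{BBBY} M.-F.~Balcan, E.~Blais, A.~Blum and L.~Yang. Active property
testing. In \emph{FOCS}, 2012.

\bibitem{BBM} E.~Blais, J.~Brody and K.~Matulef. Property testing lower bounds
via communication complexity. \emph{Comput. Complexity} 21, 2012.

\bibitem{Bobkov} S.~G.~Bobkov. An isoperimetric inequality on the discrete cube,
and an elementary proof of the isoperimetric inequality in Gauss space.
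\emph{Ann. Probab.} 25, 1997.

\bibitem{BLNRW} K.~Bringmann, K.~G.~Larsen, A.~Nusser, E.~Rotenberg and Y.~Wang.
Approximating Klee's measure problem and a lower bound for union volume
estimation. arXiv:2410.00996, 2024.

\bibitem{CR} A.~Chakrabarti and O.~Regev. An optimal lower bound on the
communication complexity of Gap-Hamming-Distance. \emph{SIAM J. Comput.} 41,
2012.

\bibitem{CDHNSY} X.~Chen, A.~De, Y.~Huang, S.~Nadimpalli, R.~A.~Servedio and
T.~Yang. Sublinear-query relative-error testing of halfspaces. In \emph{ICALP},
2026. arXiv:2604.01557.

\bibitem{CL} M.~Cicalese and G.~P.~Leonardi. A selection principle for the sharp
quantitative isoperimetric inequality. \emph{Arch. Ration. Mech. Anal.} 206,
2012.

\bibitem{DLMORSW} I.~Diakonikolas, H.~Lee, K.~Matulef, K.~Onak, R.~Rubinfeld,
R.~Servedio and A.~Wan. Testing for concise representations. In \emph{FOCS},
2007.

\bibitem{FKRSS} E.~Fischer, G.~Kindler, D.~Ron, S.~Safra and A.~Samorodnitsky.
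Testing juntas. In \emph{FOCS}, 2002.

\bibitem{Giles} M.~B.~Giles. Multilevel Monte Carlo path simulation.
\emph{Oper. Res.} 56, 2008.

\bibitem{GOSSW} P.~Gopalan, R.~O'Donnell, R.~Servedio, A.~Shpilka and K.~Wimmer.
Testing Fourier dimensionality and sparsity. \emph{SIAM J. Comput.} 40, 2011.

\bibitem{KR} M.~Kearns and D.~Ron. Testing problems with sub-learning sample
complexity. In \emph{COLT}, 1998.

\bibitem{KNOW} P.~Kothari, A.~Nayyeri, R.~O'Donnell and C.~Wu. Testing surface
area. In \emph{SODA}, 2014.

\bibitem{Ledoux} M.~Ledoux. Semigroup proofs of the isoperimetric inequality in
Euclidean and Gauss space. \emph{Bull. Sci. Math.} 118, 1994.

\bibitem{Maggi} F.~Maggi. \emph{Sets of Finite Perimeter and Geometric
Variational Problems}. Cambridge University Press, 2012.

\bibitem{Murat} F.~Murat. Compacit\'e par compensation. \emph{Ann. Scuola Norm.
Sup. Pisa} 5, 1978.

\bibitem{Neeman} J.~Neeman. Testing surface area with arbitrary accuracy. In
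\emph{STOC}, 2014. arXiv:1309.1387.

\bibitem{Nisan} N.~Nisan. The communication complexity of threshold gates. In
\emph{Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~1, 1993.

\bibitem{Simons} J.~Simons. Minimal varieties in Riemannian manifolds.
\emph{Ann. of Math.} 88, 1968.

\end{thebibliography}
\end{document}
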